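\documentclass[letterpaper]{amsart}

\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\what}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Holomorphic maps are homotopic to Blaschke maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h:X\to Y$ be a map between hyperbolic surfaces of finite topology, where $X$ has infinite area and $h$ has non-abelian image on $\pi_1$ and kills no cusp. We show that $h$ is homotopic to a holomorphic map if and only if $h_*$ is the holonomy of a complete conformal hyperbolic metric on $X$ with at most $2|\chi(X)|+1$ branch points. We also determine the structure of the extremal maps in such a homotopy class, in analogy with the theorems of Teichm\"uller and Ioffe. As a consequence, a homeomorphism can be homotopic to a holomorphic map without being homotopic to a holomorphic immersion, which answers a question of Fortier Bourque. Finally, we construct homeomorphisms that become homotopic to holomorphic maps only after lifting to a double cover. Thus the Schwarz Lemma has no converse for any notion of length that can be recovered from finite covers.
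\end{abstract}

\maketitle

\section{Introduction}

By a \emph{hyperbolic surface} we mean a Riemann surface of finite topology covered by the upper half-plane $\HH$, endowed with its Poincar\'e metric of curvature $-1$. Each end of such a surface $X$ is a cusp or a funnel, and the circles at infinity of the funnels form the \emph{ideal boundary} $\partial X$. Homeomorphisms are assumed to preserve orientation, and critical points are counted with multiplicity. For a homeomorphism $h:X\to Y$ between hyperbolic surfaces, Fortier Bourque \cite{FB16} compares the following properties:

\begin{enumerate}[(a)]
\item the homotopy class of $h$ contains a conformal embedding;
\item it contains a holomorphic immersion;
\item it contains a holomorphic map;
\item no homotopy class of closed curves is longer in $Y$ than in $X$.
\end{enumerate}

Each property implies the next, the last step being the Schwarz Lemma. They are all equivalent for surfaces of finite area, by a theorem of W. Thurston \cite{Thurston}. In infinite area, Masumoto \cite{Mas00} showed that (c) does not imply (a). Fortier Bourque showed that (b) does not imply (a) and that (d) does not imply (c), and he asked whether (c) implies (b).

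Property (a) is well understood. Ioffe \cite{Ioffe} described the extremal quasiconformal embeddings (see also \cite{couch}), and this leads to a criterion \cite[Theorems 1 and 2]{KPT}. The \emph{stretch factor} $\SF(e)$ of an embedding $e$ is the supremum, over simple multicurves $c$ of positive extremal length, of the extremal length of $e(c)$ divided by that of $c$.

\begin{thm}[Kahn--Pilgrim--D. Thurston]\label{thm:KPT}
Let $e$ be an embedding between hyperbolic surfaces whose image lies in no disk or once-punctured disk. Then $e$ is homotopic to a conformal embedding if and only if $\SF(e)\le1$, and to one that omits a non-empty open set if and only if $\SF(e)<1$.
\end{thm}

Much less is known about (c), although Masumoto has studied the set of once-holed tori that map holomorphically into a given surface \cite{Mas16}. Our goal is to give a criterion for (c) and to describe the corresponding extremal maps.

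There is no need to restrict to homeomorphisms. Call a continuous map $h:X\to Y$ \emph{admissible} if $h_*(\pi_1X)$ is non-abelian and $h$ sends no loop around a cusp of $X$ to a contractible loop. Homeomorphisms between surfaces of negative Euler characteristic are admissible. The second requirement is harmless: if it fails at some cusp, then all holomorphic maps homotopic to $h$ extend across that cusp, and we may fill it in.

A holomorphic map $g:X\to Y$ is a \emph{Blaschke map} if $\|d_xg\|\to1$ as $x\to\partial X$, that is, if equality holds in the Schwarz Lemma at the ideal boundary. The Blaschke maps from the disk to itself are the finite Blaschke products.

Let $X$ have infinite area and let $D$ be a finite effective divisor on $X$. There is a unique conformal metric $\lambda_D$ on $X$ which has curvature $-1$ away from $D$, has cone angle $2\pi(m+1)$ at each point of multiplicity $m$, and whose ratio to the Poincar\'e metric tends to $1$ in every end. The construction goes back to Heins \cite{Hei62}; our proofs use only uniqueness. The metric $\lambda_D$ has a holonomy representation $\rho_D:\pi_1X\to\PSL_2(\RR)$, defined up to conjugacy. Writing $Y$ as a quotient of $\HH$, we also regard $h_*$ as a representation into $\PSL_2(\RR)$.

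\begin{thm}\label{thm:criterion}
Let $h:X\to Y$ be an admissible map between hyperbolic surfaces, where $X$ has infinite area. The following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $h$ is homotopic to a holomorphic map;
\item $h$ is homotopic to a Blaschke map with at most $2|\chi(X)|+1$ critical points;
\item $h_*$ is conjugate in $\PSL_2(\RR)$ to $\rho_D$ for some effective divisor $D$ on $X$ of degree at most $2|\chi(X)|+1$.
\end{enumerate}
\end{thm}

So one finite-dimensional family of metrics on $X$ detects the admissible homotopy classes of holomorphic maps from $X$ to all hyperbolic surfaces at once. The bound has the right order of growth: for every $k<|\chi(X)|$ there are examples in which the only holomorphic map homotopic to $h$ has $k$ critical points (see Section \ref{sec:covers}).

We turn to extremal maps. Let $Q(X)$ be the space of integrable holomorphic quadratic differentials on $X$ that are real along $\partial X$. For a Blaschke map $g$, let $Q_g\subset Q(X)$ be the cone of differentials that are non-negative along $\partial X$ and vanish at each critical point of $g$ to at least its multiplicity. A holomorphic map $X\to Y$ is \emph{extendable} if it continues holomorphically across $\partial X$ as a map into $Y$. A homotopy class is \emph{tight} if it contains a holomorphic map but no extendable one. A \emph{quasiregular map} is a quasiconformal homeomorphism followed by a non-constant holomorphic map.

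\begin{thm}\label{thm:extremal}
Let $h:X\to Y$ be an admissible map between hyperbolic surfaces, where $X$ has infinite area.
\begin{enumerate}[\upshape(1)]
\item If the class of $h$ is tight, then every holomorphic map $g$ in it is a Blaschke map and satisfies $Q_g\ne\{0\}$.
\item If the class of $h$ contains a quasiregular map but no holomorphic map, then it contains a quasiregular map of least dilatation. Every such map has the form $g\circ T$, where $g:X'\to Y$ is a Blaschke map and $T:X\to X'$ is a Teichm\"uller homeomorphism, stretching horizontally, whose terminal differential belongs to $Q_g$.
\end{enumerate}
\end{thm}

Branch points thus play the role that slits play in Ioffe's theorem. This answers Fortier Bourque's question in the negative, and we may prescribe either one of the two surfaces.

\begin{thm}\label{thm:noimmersion}
There is a homeomorphism $h:X\to Y$ that satisfies \textup{(c)} but not \textup{(b)} in each of the following situations.
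\begin{enumerate}[\upshape(1)]
\item $Y$ is any given non-compact hyperbolic surface with $\chi(Y)<0$ other than the triply punctured sphere, and $X$ is a suitable surface without cusps.
\item $X$ is any given hyperbolic surface of infinite area with $\chi(X)<0$ other than a twice-punctured disk, and $Y$ is a suitable quasiconformal deformation of $X$.
\end{enumerate}
\end{thm}

In view of Theorem \ref{thm:KPT}, one might still hope to characterize (c) by inequalities for a better notion of length. Say that a property \emph{descends} if it holds for $h$ as soon as it holds for a lift of $h$ to finite covers. Property (d) descends, and so does any system of inequalities between invariants that can be recovered from a finite cover. Our last theorem shows that no such property is equivalent to (c), even for pairs of pants.

\begin{thm}\label{thm:nodescent}
For all $p\ge0$ and $b\ge3$ there is a homeomorphism $h:X\to Y$ between hyperbolic surfaces of genus $p$ with $b$ ends, all funnels, such that $h$ is not homotopic to a holomorphic map but its lift to some connected double covers is.
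\end{thm}

\begin{remark}
For maps into the disk, the existence of Blaschke maps of bounded degree is a theorem of Ahlfors \cite{Ahlfors}. Versions with interpolation, and the use of a dual differential that is positive on the boundary, are also classical \cite{Garabedian,Ahlfors,Hei75}. That theory rests on the convexity of the set of competing functions, which a non-abelian homotopy class lacks. We replace convexity by deformation theory on the double of $X$. A different problem is to realize a representation as the holonomy of a branched hyperbolic metric when the complex structure is free to vary; see \cite{DT} for closed surfaces.
\end{remark}

We have not found an analogue of Theorem \ref{thm:criterion} for property (b).

\section{Blaschke maps and the double}\label{sec:double}

In Sections \ref{sec:double} to \ref{sec:extremal}, the surface $X$ has infinite area, $h:X\to Y$ is admissible, $\chi=\chi(X)$, and $\rho=h_*$. Let $P$ be the set of cusps, let $\ov X=X\cup\partial X\cup P$, and let $\what X$ be the double of $\ov X$, with its reflection $\tau$. The canonical bundle $\KK$ of $\what X$ has degree $2|\chi|-2|P|$. Around each component of $\partial X$ we fix a collar in $\what X$ with a coordinate $z\in\CC/\mathbb Z$ in which $X$ is given by $\im z>0$. For small $\delta\ge0$, let $X^\delta$ be $X$ with the sets $\{0<\im z\le\delta\}$ removed. We use the standard function theory of Riemann surfaces \cite{Forster} freely.

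The image of $\rho$ is discrete, torsion-free and non-abelian. Hence it has trivial centralizer and no fixed point in the closed half-plane $\ov\HH\subset\what\CC$. It follows that maps homotopic to $h$ correspond bijectively to $\rho$-equivariant maps from the universal cover of $X$ to $\HH$. Moreover, by the open mapping theorem,
\begin{equation}\label{eq:open}
\text{every $\rho$-equivariant holomorphic map into $\ov\HH$ takes its values in $\HH$.}
\end{equation}
We write $\TT(X)$ for the finite-dimensional (reduced) Teichm\"uller space of $X$.

\begin{lem}\label{lem:closed}
The set of pairs in $\TT(X)\times\TT(Y)$ for which the class of $h$ contains a holomorphic map is closed.
\end{lem}
\begin{proof}
Along a convergent sequence of such pairs, normalize the Fuchsian representations so that they converge. By Montel's Theorem, a subsequence of the equivariant lifts converges to an equivariant holomorphic map $\HH\to\ov\HH$. Now apply \eqref{eq:open}.
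\end{proof}

For the rest of this section, assume that the class of $h$ contains a holomorphic map. The representation $\rho$ defines a flat $\what\CC$-bundle over $X\cup\partial X$. Pull it back by the folding map to a flat bundle $E$ over $\what X\setminus(P\cup\tau P)$. It has local fiber coordinates $w$, called \emph{flat}, whose transition maps are constants in $\PSL_2(\RR)$. In particular each fiber contains a well-defined copy of $\HH$. The map $(x,w)\mapsto(\tau x,\ov w)$ is an antiholomorphic involution of $E$, and a section is \emph{real} if its graph is invariant. We identify the holomorphic maps homotopic to $h$ with the holomorphic sections of $E$ over $X$ that lie in $\HH$.

Let $f$ be such a section and let $z$ be a coordinate centered at a cusp. The holonomy around the cusp is non-trivial, and it has zero translation length by the Schwarz Lemma. So in a suitable flat coordinate, continuation around the cusp changes $f$ into $f\pm1$. The function $e^{2\pi if}$ is single-valued and bounded, has no zeros for $z\neq0$, and has winding number $\pm1$. Hence the sign is $+$ and
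\begin{equation}\label{eq:cusp}
f(z)=\frac{1}{2\pi i}\log z+(\text{a function holomorphic at }0).
\end{equation}
We extend $E$ over $P$ using the fiber coordinate $u=w-\frac1{2\pi i}\log z$, and over $\tau P$ by symmetry. By \eqref{eq:cusp}, every holomorphic map $f$ in the class extends over $P$ as a section with $u$ finite, and $\|df\|\to1$ at the cusps. Conversely, a section whose $u$-coordinate is bounded near a cusp lies in $\HH$ over a punctured neighborhood that depends only on the bound.

We will use the following reflection principle \cite{KRR}.

\begin{thm}[Kraus--Roth--Ruscheweyh]
Let $f$ be a holomorphic self-map of the unit disk and let $I$ be an open arc of the unit circle. Then $\|d_zf\|\to1$ as $z$ tends to any point of $I$ if and only if $f$ extends holomorphically across $I$ and maps $I$ into the unit circle.
\end{thm}

Applied on the universal cover, this shows that the Blaschke maps homotopic to $h$ are exactly the real holomorphic sections of $E$ over $\what X$ that lie in $\HH$ over $X$. For such a section $g$, let $N_g$ be the pull-back by $g$ of the vertical tangent bundle of $E$. This is the normal bundle of the graph of $g$.

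\begin{lem}\label{lem:degree}
A Blaschke map $g$ homotopic to $h$ has a finite number $k$ of critical points, and $\deg N_g=2k-2|\chi|$. Every real holomorphic section close enough to $g$ is a Blaschke map with $k$ critical points.
\end{lem}
\begin{proof}
The derivative $dg$, computed in flat coordinates, is a meromorphic section of $\KK\otimes N_g$. Its poles are the points of $P\cup\tau P$, and they are simple by \eqref{eq:cusp}. Along $\partial X$ it is positive, because there $g$ is real and sends upper half-disks into $\HH$. Thus $dg$ has $2k$ zeros on $\what X$, and $\deg\KK+\deg N_g=2k-2|P|$. This gives the formula.

A nearby real section also has positive derivative along $\partial X$, so it lies in $\HH$ over a uniform one-sided neighborhood of $\partial X$. It lies in $\HH$ near the cusps because its $u$-coordinate is uniformly bounded, and over the remaining compact part of $X$ because it is close to $g$. Its normal bundle has the same degree as $N_g$.
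\end{proof}

Let $G(x,y)$ be the Green function of $X\cup P$, with singularity $-\log|x-y|$, extended by $0$ for $y\in\partial X$.

\begin{lem}\label{lem:lower}
If $g$ is a Blaschke map homotopic to $h$ with critical points $y_1,\dots,y_k$, then
\[
\|d_xg\|\ge\exp\Big(-\sum_{i=1}^kG(x,y_i)\Big)\qquad\text{for all }x\in X.
\]
In particular, if $k=0$ then $g$ is a covering map.
\end{lem}
\begin{proof}
The function $\log\|d_xg\|+\sum_iG(x,y_i)$ is smooth on $X$. Its hyperbolic Laplacian is $\|dg\|^2-1\le0$, and it has a non-negative limit in each end. It is therefore non-negative. The last claim is the case of equality in the Schwarz Lemma.
\end{proof}

\begin{lem}\label{lem:compact}
Let $\delta_j\ge0$ tend to $0$. Let $g_j:X^{\delta_j}\to Y$ be Blaschke maps homotopic to the restrictions of $h$, each with at most $k$ critical points. Then a subsequence of the sections $g_j$ converges locally uniformly on $X$ to a Blaschke map with at most $k$ critical points.
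\end{lem}
\begin{proof}
By Montel's Theorem and \eqref{eq:open}, we may assume that $g_j$ converges to a holomorphic map $g$ homotopic to $h$. We may also assume that each $g_j$ has exactly $l\le k$ critical points, and that these converge to $y_1,\dots,y_l\in\ov X$. The Green function of $X^{\delta_j}\cup P$ is at most $G$, and the Poincar\'e metric of $X^{\delta_j}$ is at least that of $X$. So Lemma \ref{lem:lower} gives in the limit
\[
1\ge\|d_xg\|\ge\exp\Big(-\sum_{i=1}^lG(x,y_i)\Big).
\]
The right-hand side tends to $1$ at $\partial X$ and vanishes to total order at most $l$.
\end{proof}

Finally, let $f$ be a holomorphic section of $E$ over a connected open set $U\subsetneq\what X$. Then $E|_U$ has a holomorphic trivialization $\zeta:E|_U\to\what\CC$ in which $f$ is given by $\zeta=0$. Indeed, the complement of $f$ is an affine bundle. It has a section because $H^1$ of a line bundle on $U$ vanishes, and the resulting line bundle is trivial. We say that $\zeta$ is \emph{centered at $f$}.

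\section{Blaschke maps in a homotopy class}\label{sec:existence}

We deduce Theorem \ref{thm:criterion} from an interpolation theorem.

\begin{thm}\label{thm:interpolation}
Let $f$ be a holomorphic map homotopic to $h$ and let $Z\subset X$ consist of $n\ge0$ points. Then there is a Blaschke map $g$ homotopic to $h$, with at most $2|\chi|+n+1$ critical points, such that the sections $f$ and $g$ agree on $Z$.
\end{thm}

We first find a solution with no control on its critical points, using the main result of \cite{Cerne}.

\begin{thm}[\v Cerne]
Let $\Sigma$ be a compact bordered Riemann surface and let $(\gamma_x)_{x\in\partial\Sigma}$ be a smooth family of smooth Jordan curves in $\CC$, each enclosing $0$. Then there is a function $\phi$, holomorphic in the interior of $\Sigma$ and smooth up to the boundary, with $\phi(x)\in\gamma_x$ for all $x\in\partial\Sigma$.
\end{thm}

\begin{lem}\label{lem:some}
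If $f$ is extendable, then some Blaschke map homotopic to $h$ agrees with $f$ on $Z$.
\end{lem}
\begin{proof}
Take a trivialization $\zeta$ centered at $f$ over a neighborhood of $\ov X$. For $x\in\partial X$, the half-plane $\ov\HH$ in the fiber becomes a closed round disk $\Delta_x\subset\what\CC$ containing $0$ in its interior. The reflection of $0$ in $\partial\Delta_x$ has the form $1/a_0(x)$, where $a_0:\partial X\to\CC$ is real-analytic. By Runge's theorem we can approximate $a_0$ by a meromorphic function $a$ on $\what X$, without poles on $\partial X$, so closely that $1/a(x)\notin\Delta_x$ for all $x\in\partial X$. The M\"obius map $\zeta\mapsto\zeta/(1-a(x)\zeta)$ then sends $\Delta_x$ to a bounded round disk $\Delta'_x$ containing $0$ in its interior.

Choose a holomorphic function $m$ near $\ov X$, without zeros on $\partial X$, that vanishes on $Z\cup P$ and vanishes at each pole of $a$ in $\ov X$ to an order greater than that of the pole. Then $am$ is holomorphic on $\ov X$ and vanishes wherever $m$ does. \v Cerne's Theorem gives $\phi$ with $m(x)\phi(x)\in\partial\Delta'_x$ on $\partial X$. For $t\in[0,1]$, let $g_t$ be the section
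\[
\zeta=\frac{tm\phi}{1+tam\phi}.
\]
The numerator and denominator have no common zero, so $g_t(x)$ is continuous on $[0,1]\times\ov X$ and holomorphic in $x\in X\cup P$. We have $g_0=f$, and $g_t=f$ on $Z\cup P$. Since $\zeta/(1-a\zeta)=tm\phi$ and $\Delta'_x$ is convex, over $\partial X$ the section $g_t$ lies in $\HH$ for $t<1$ and in $\partial\HH$ for $t=1$.

Let $J$ be the set of $t\in[0,1]$ such that $g_t$ lies in $\HH$ over $X$. It contains $0$ and is closed by \eqref{eq:open}. As $g_t=f$ on $P$, all the $g_t$ lie in $\HH$ over a fixed punctured neighborhood of $P$. The rest of $X\cup\partial X$ is compact, so $J\cap[0,1)$ is open in $[0,1)$. Hence $J=[0,1]$, and $g_1$ is a Blaschke map by Schwarz reflection.
\end{proof}

Next we remove the superfluous critical points. We use Kodaira's theorem \cite{Kodaira}: if a compact complex submanifold of a complex manifold has normal bundle $N$ with $H^1(N)=0$, then its small deformations are parametrized by a complex manifold whose tangent space is $H^0(N)$.

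\begin{lem}\label{lem:few}
Suppose that some Blaschke map homotopic to $h$ agrees with $f$ on $Z$, and let $k$ be the least number of critical points of such a map. Then $k\le2|\chi|+n+1$.
\end{lem}
\begin{proof}
Let $\mathcal M$ be the set of such maps with exactly $k$ critical points. It is compact, by Lemma \ref{lem:compact} and the minimality of $k$. Fix $x\in X\setminus Z$ and suppose that $k>2|\chi|+n+1$. We will show that the non-empty compact set $\{g(x):g\in\mathcal M\}\subset\HH$ is open, which is absurd.

Let $g\in\mathcal M$, let $Z'=Z\cup\{x\}$, and let $A$ be the divisor $Z'+\tau Z'$. By Lemma \ref{lem:degree},
\[
\deg N_g(-A)=2k-2|\chi|-2(n+1)>2|\chi|\ge\deg\KK.
\]
Therefore $H^1(\what X,N_g(-A))$ and $H^1(\what X,N_g)$ vanish. By Kodaira's theorem, the holomorphic sections of $E$ near $g$ form a complex manifold with tangent space $H^0(\what X,N_g)$. The involution of $E$ acts on it antiholomorphically and fixes $g$. So the real sections near $g$ form a real submanifold $\mathcal R$, whose tangent space consists of the real elements of $H^0(\what X,N_g)$.

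Since $H^1(\what X,N_g(-A))=0$, a holomorphic section of $N_g$ can take arbitrary values on $A$. Averaging with its conjugate, we see that a real one can take arbitrary values on $Z'$. Thus evaluation on $Z'$ is a submersion of $\mathcal R$ at $g$. In particular, there are real sections near $g$ that agree with $g$ on $Z$ and take any prescribed value near $g(x)$ at $x$. They belong to $\mathcal M$ by Lemma \ref{lem:degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interpolation}]
For small $\delta>0$, the surface $X^\delta$ contains $Z$ and the restriction of $f$ to it is extendable. Lemmas \ref{lem:some} and \ref{lem:few} prove the theorem for this restriction. Let $\delta\to0$ and apply Lemma \ref{lem:compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The implication (1) $\Rightarrow$ (2) is Theorem \ref{thm:interpolation} with $n=0$.

Let $g$ be as in (2), with critical divisor $D$. The pull-back by $g$ of the metric of $Y$ has holonomy $h_*$, and it has all the defining properties of $\lambda_D$ because $\|dg\|\to1$ in every end. These properties determine the metric. Indeed, if $\lambda$ and $\lambda'$ both have them, then $\log(\lambda/\lambda')$ extends continuously over $D$, tends to $0$ in the ends, and is subharmonic where it is positive. Hence $\lambda\le\lambda'$, and equality follows by symmetry. This proves (3).

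Finally, since the cone angles of $\lambda_D$ are multiples of $2\pi$, its developing map is a $\rho_D$-equivariant holomorphic map from the universal cover of $X$ to $\HH$. Thus (3) implies (1).
\end{proof}

\section{Extremal maps}\label{sec:extremal}

The next lemma says that the cone $Q_g$ is the only obstruction to pushing a Blaschke map away from the circle at infinity.

\begin{lem}\label{lem:push}
Let $g$ be a Blaschke map homotopic to $h$. Let $\mu$ be a smooth Beltrami differential on $X$ whose support is compact and avoids the critical points of $g$. Suppose that
\[
\re\int_X\mu q>0\qquad\text{for every non-zero }q\in Q_g.
\]
Then for small $\eps>0$ there is a smooth map $g_\eps:X\to Y$ homotopic to $h$ whose Beltrami coefficient is $\eps\mu+O(\eps^2)$, uniformly on $X$. If $Q_g=\{0\}$, then $h$ is homotopic to an extendable holomorphic map.
\end{lem}
\begin{proof}
Write $N=N_g$. Over $\partial X$, the vectors tangent to $\partial\HH$ form an oriented real line bundle $N_\RR\subset N$. Each $v\in N|_{\partial X}$ decomposes as $\re v+i\im v$ with both parts in $N_\RR$, and $v$ points into $\HH$ when $\im v>0$. We first find a smooth section $v$ of $N$ near $\ov X$ such that
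\begin{equation}\label{eq:linear}
\ov\partial v=\mu\,dg\qquad\text{and}\qquad\im v>0\ \text{ on }\partial X.
\end{equation}

Let $\Omega$ be the space of real elements of $H^0(\what X,\KK\otimes N^{-1})$, and let $B$ be the space of real-analytic sections of $N_\RR$. Define
\[
L:B\to\Omega^*,\qquad L(\beta)(\omega)=\int_{\partial X}\beta\omega.
\]
This map is onto, since a non-zero $\omega$ cannot vanish identically on $\partial X$.

We claim that every $\beta\in\ker L$ is the imaginary part of a holomorphic section of $N$ defined near $\ov X$. The section $i\beta$ extends holomorphically to $U\cap\tau U$ for some neighborhood $U$ of $\ov X$, so it defines a class in $H^1(\what X,N)$. Up to a constant factor, the Serre pairing of this class with $\omega$ is $\int_{\partial X}\beta\omega$. As $\Omega$ spans $H^0(\what X,\KK\otimes N^{-1})$ over $\CC$, the class vanishes. Thus $i\beta=v_+-v_-$, with $v_+$ holomorphic on $U$ and $v_-$ holomorphic on $\tau U$. The section $v_++\ov{v_-\circ\tau}$ is holomorphic on $U$ and has imaginary part $\beta$, which proves the claim.

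Now solve $\ov\partial v_0=\mu\,dg$ on a non-compact neighborhood of $\ov X$. The solution is holomorphic near $\partial X$, so $\ell=L(\im v_0)$ is defined. For $\omega\in\Omega$, the product $q=\omega\,dg$ belongs to $Q(X)$ and vanishes on the critical divisor of $g$. Stokes' theorem gives $\int_{\partial X}v_0\omega=2i\int_X\mu q$, whence
\[
\ell(\omega)=2\re\int_X\mu q.
\]
The image $C$ under $L$ of the everywhere positive elements of $B$ is an open convex cone in the finite-dimensional space $\Omega^*$. If $\ell\notin C$, there is a non-zero $\omega\in\Omega$ with $\ell(\omega)\le0$ and $\int_{\partial X}\beta\omega\ge0$ for all positive $\beta\in B$. Then $\omega\ge0$ along $\partial X$, so $q=\omega\,dg$ is a non-zero element of $Q_g$, contrary to the hypothesis. Hence $\ell=L(\beta)$ for some positive $\beta$. By the claim, $\beta-\im v_0=\im v_1$ with $v_1$ holomorphic near $\ov X$, and $v=v_0+v_1$ solves \eqref{eq:linear}.

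Take a trivialization $\zeta$ centered at $g$ near $\ov X$. It trivializes $N$, so $v$ becomes a function. Let $g_\eps$ be the section $\zeta=\eps v$. In any flat coordinate in which $g$ is finite, we have
\[
g_\eps=g+\eps v+O(\eps^2)
\]
locally in the $C^1$ norm. Near each point of $\partial X$ we have $\im v\ge c>0$, and $\im g\ge0$ on the side of $X$. So for small $\eps>0$, the section $g_\eps$ lies in $\HH$ over a fixed neighborhood of $\partial X$ in $\ov X$. It lies in $\HH$ near the cusps and over the remaining compact set for the same reasons as in Lemma \ref{lem:degree}. It is holomorphic off the support of $\mu$. On that support $dg$ does not vanish, so the Beltrami coefficient is $\eps\mu+O(\eps^2)$.

If $Q_g=\{0\}$, the hypothesis holds for $\mu=0$. Then $g_\eps$ is holomorphic near $\ov X$ and lies in $\HH$ over $\partial X$, so it is extendable.
\end{proof}

\begin{lem}\label{lem:all}
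Suppose that $Q_g\ne\{0\}$ for every Blaschke map $g$ homotopic to $h$. Then every holomorphic map homotopic to $h$ is a Blaschke map.
\end{lem}
\begin{proof}
A non-zero element of $Q(X)$ extends symmetrically to $\what X$ with at most $2|P|$ poles, all simple. It has at most $2\deg\KK+2|P|\le4|\chi|$ zeros there, hence at most $2|\chi|$ in $X$. So every Blaschke map in the class has at most $2|\chi|$ critical points.

Let $f$ be holomorphic and homotopic to $h$, and let $x_1,x_2,\dots$ be distinct points converging in $X$. By Theorem \ref{thm:interpolation}, there are Blaschke maps $g_n$ that agree with $f$ at $x_1,\dots,x_n$. By Lemma \ref{lem:compact}, a subsequence converges to a Blaschke map. The limit equals $f$ by the identity principle.
\end{proof}

We also need the first variation of the Teichm\"uller distance $d=\frac12\log K$. It is proved in \cite{Earle} for surfaces of finite type, and our case follows by doubling.

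\begin{thm}[Earle]
Let $X'\ne X$ in $\TT(X)$, and let $\psi\in Q(X')$ be the terminal differential of the Teichm\"uller map $X\to X'$, with $\int_{X'}|\psi|=1$. If $X'_\eps$ is the deformation of $X'$ by a Beltrami coefficient $\eps\mu+O(\eps^2)$, then
\[
d(X,X'_\eps)=d(X,X')+\eps\re\int_{X'}\mu\psi+o(\eps).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
In a tight class, every Blaschke map has $Q_g\ne\{0\}$ by Lemma \ref{lem:push}. Part (1) then follows from Lemma \ref{lem:all}.

For part (2), let $\mathcal H\subset\TT(X)$ be the set of marked surfaces on which the class of $h$ contains a holomorphic map. By hypothesis, $\mathcal H$ is non-empty and does not contain $X$. It is closed by Lemma \ref{lem:closed}, and the Teichm\"uller metric is proper, so $\mathcal H$ has points nearest to $X$. By Teichm\"uller's theorem, the quasiregular maps of least dilatation in the class are exactly the maps $f\circ T$, where $X'$ is such a nearest point, $T:X\to X'$ is the Teichm\"uller map, and $f:X'\to Y$ is holomorphic and homotopic to $h\circ T^{-1}$.

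Let $\psi$ be the terminal differential of $T$. We claim that $\psi\in Q_g$ for every Blaschke map $g:X'\to Y$ homotopic to $f$. Suppose not. The cone $Q_g$ is closed and convex and contains no line. So some linear functional on the finite-dimensional space $Q(X')$ is positive on $Q_g\setminus\{0\}$ and negative at $\psi$. Fix a small closed disk in $X'$ without critical points of $g$. No non-zero element of $Q(X')$ vanishes on this disk, so the functional can be written as $q\mapsto\re\int\mu q$ with $\mu$ smooth and supported there.

Let $g_\eps$ be given by Lemma \ref{lem:push}, and let $X'_\eps$ be the deformation of $X'$ by its Beltrami coefficient. Then $g_\eps$ is holomorphic on $X'_\eps$, so $X'_\eps\in\mathcal H$. By Earle's Theorem, $X'_\eps$ is closer to $X$ than $X'$ for small $\eps>0$. This contradiction proves the claim. Lemma \ref{lem:all} now shows that $f$ is a Blaschke map, and the claim gives $\psi\in Q_f$.
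\end{proof}

\section{Holomorphic maps not homotopic to immersions}

Tight classes occur wherever property (c) is about to fail.

\begin{lem}\label{lem:stable}
Let $X$ have infinite area and let $f:X\to Y$ be admissible, holomorphic and extendable. Then the class of $f$ contains a holomorphic map for every pair near $(X,Y)$ in $\TT(X)\times\TT(Y)$.
\end{lem}
\begin{proof}
Extend $f$ to a surface $X^+$ obtained by adding collars to $X$. The inclusion $e:X\to X^+$ has $\SF(e)<1$ by Theorem \ref{thm:KPT}. Let $T_1:X'\to X$ and $T_2:Y\to Y'$ be $K$-quasiconformal homeomorphisms, where $K^2\SF(e)\le1$. On $X^+$, factor $T_2\circ f$ as $f'\circ T_3$, with $T_3$ a $K$-quasiconformal homeomorphism and $f'$ holomorphic. A $K$-quasiconformal homeomorphism changes extremal lengths by a factor of at most $K$, so $\SF(T_3\circ e\circ T_1)\le1$. Hence $T_3\circ e\circ T_1$ is homotopic to a conformal embedding, and composing that embedding with $f'$ gives the required map $X'\to Y'$.
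\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noimmersion}]
In case (1), let $\TT$ be the Teichm\"uller space of surfaces $X$ without cusps, marked by a homeomorphism $h:X\to Y$. In case (2), let $\TT=\TT(X)$, whose points are surfaces $Y$ marked by $h:X\to Y$. In both cases $\TT$ is a cell of dimension at least $2$. Remove from it the point, if there is one, at which $h$ is homotopic to a biholomorphism. The remaining space $\TT^*$ is connected. Let $\mathcal H\subset\TT^*$ be the set where (c) holds, which is closed by Lemma \ref{lem:closed}.

The set $\mathcal H$ is non-empty. In case (1), obtain $X$ by removing a closed annular neighborhood of each end from $Y$. In case (2), obtain $Y$ by adding collars to $X$. The inclusion strictly shortens every closed geodesic, so it defines a point of $\TT^*$. Also $\mathcal H\ne\TT^*$. In case (1), $Y$ has a simple closed geodesic, and we can choose $X$ so that this curve is shorter in $X$. In case (2), we can choose $Y$ so that the curve around some funnel is longer in $Y$. Either way (d) fails.

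Hence $\mathcal H$ has a boundary point in $\TT^*$. At any such point (c) holds, and the class of $h$ is tight by Lemma \ref{lem:stable}. If it contained a holomorphic immersion, then this immersion would be a Blaschke map by Theorem \ref{thm:extremal}, and therefore a covering map by Lemma \ref{lem:lower}. Being surjective on fundamental groups, it would be a biholomorphism. This is excluded in $\TT^*$.
\end{proof}

\section{Holomorphic maps that do not descend}\label{sec:covers}

In this section no surface has cusps. We first show that Blaschke maps with few critical points have few competitors. In the next two lemmas, $h:X\to Y$ is admissible, $X$ has infinite area, and the notation is that of Section \ref{sec:double}.

Let $g$ be a Blaschke map and $f\ne g$ a holomorphic map, both homotopic to $h$. Since $f$ need not extend continuously to $\partial X$, we modify it as follows. The points where the sections $f$ and $g$ meet are isolated in $X$. So there are arbitrarily small $0<\delta<\delta'$ such that they do not meet over the bands $\{\delta\le\im z\le\delta'\}$ in the collars. Let $\kappa:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[\delta',\infty)$. For small $\eps>0$, put
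\[
f_\eps(z)=f\big(z+i\eps\kappa(\im z)\big)
\]
in flat coordinates over the collars, and $f_\eps=f$ elsewhere. This is a smooth section that lies in $\HH$ over all of $\ov X$. It is holomorphic outside the bands, and it does not meet $g$ over them.

\begin{lem}\label{lem:count}
In this situation, $g$ has at least $|\chi|$ critical points. If it has exactly $|\chi|$, then $f_\eps$ is disjoint from $g$ over $\ov X$, and $f$ is disjoint from $g$ over $X$.
\end{lem}
\begin{proof}
The expression
\[
\frac{(\im f_\eps)\,dg}{(g-f_\eps)(g-\ov{f_\eps})}
\]
does not depend on the flat coordinate, so it defines a singular $(1,0)$-form on $\ov X$. This form is positive along $\partial X$. Note that $g$ never equals $\ov{f_\eps}$. So the form has zeros at the $k$ critical points of $g$, poles at the points where $f_\eps$ meets $g$, and no other singularities. Both sections are holomorphic near the latter points, so each has positive multiplicity. Let $l$ be the sum of these multiplicities. The Poincar\'e--Hopf theorem gives $k-l=|\chi|$. Thus $k\ge|\chi|$, with equality only if $l=0$. In that case $f$ is disjoint from $g$ over $X^{\delta'}$, and $\delta'$ is arbitrarily small.
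\end{proof}

\begin{lem}\label{lem:two}
Suppose that the class of $h$ contains two distinct Blaschke maps $g_1$ and $g_2$, each with exactly $|\chi|$ critical points. Then it contains no other holomorphic map.
\end{lem}
\begin{proof}
The expression $(g_1-g_2)^2$ transforms as a holomorphic section of $N_{g_1}\otimes N_{g_2}$, and it vanishes exactly where $g_1$ and $g_2$ meet. This bundle has degree $0$ by Lemma \ref{lem:degree}, so $g_1$ and $g_2$ are disjoint over $\what X$.

Let $f$ be a third holomorphic map in the class. We claim that $f$ is a Blaschke map, disjoint from $g_1$ and $g_2$ over $\what X$. Form $f_\eps$ with respect to $g_1$, and put
\[
\eta=\Big(\frac1{g_1-f}-\frac1{g_1-g_2}\Big)dg_1=\frac{(f-g_2)\,dg_1}{(g_1-f)(g_1-g_2)}.
\]
Define $\eta_\eps$ in the same way with $f_\eps$ in place of $f$. These forms do not depend on the flat coordinate. By Lemma \ref{lem:count}, $\eta$ is holomorphic on $X$ and $\eta_\eps$ is smooth on $\ov X$. The form $\eta_\eps$ is holomorphic outside the bands and converges smoothly to $\eta$ on them. By Stokes' theorem, $\int_{\partial X}\eta_\eps\to0$ as $\eps\to0$. On the other hand, along $\partial X$ we have
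\[
\im\eta_\eps=\frac{\im f_\eps}{|g_1-f_\eps|^2}\,dg_1>0.
\]
Hence $\im\eta_\eps\to0$ in $L^1(\partial X)$.

On each annulus $\{0\le\im z\le\delta\}$, the function $\im(\eta_\eps/dz)$ is harmonic. Its boundary values tend to $0$ in $L^1$ on $\{\im z=0\}$ and converge uniformly on $\{\im z=\delta\}$. By the Poisson formula, its limit $\im(\eta/dz)$ extends continuously by $0$ to $\partial X$. So $\eta$ extends holomorphically across $\partial X$ and is real there. Near a point of $\partial X$, in a flat coordinate where $g_1$ is finite, we have
\[
\frac1{g_1-f}=\frac\eta{dg_1}+\frac1{g_1-g_2}.
\]
The right-hand side is holomorphic, and it is real on $\partial X$. Thus $f$ extends to a real section disjoint from $g_1$. Exchanging $g_1$ and $g_2$ completes the proof of the claim. In particular, every holomorphic map in the class is a Blaschke map.

The three disjoint real sections $g_1$, $f$, $g_2$ determine a trivialization $\zeta$ of $E$ over $\what X$ in which they equal $0$, $1$, $\infty$, and in which the involution is $(x,\zeta)\mapsto(\tau x,\ov\zeta)$. Consider the set of $t\in\RR\cup\{\infty\}$ for which the real section $\zeta=t$ is a Blaschke map. It is non-empty, open by Lemma \ref{lem:degree}, and closed by \eqref{eq:open}, so it is the whole circle. Therefore, in each fiber over $X$, the complement of $\HH$ misses the circle where $\zeta$ is real. As $X$ is connected, this complement always lies on the same side of the circle, say in $\{\im\zeta<0\}$. By continuity it lies in the closure of that side over $\partial X$. The section $\zeta=i$ then lies in $\HH$ over all of $\ov X$. It is a holomorphic map in the class but not a Blaschke map, a contradiction.
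\end{proof}

To produce examples we use a variant of the bubbling construction for projective structures (see \cite{GKM}). Let $S$ be a hyperbolic surface and let $R\subset S$ be an embedded geodesic ray that ends on $\partial S$. Let $\wt R\subset\HH$ be a lift of $R$. Cut $S$ along $R$ and $\HH$ along $\wt R$, and glue each side of one cut to the opposite side of the other. We say that the resulting Riemann surface $W$ is obtained by \emph{attaching a plane along $R$}. The identity of $S$ and the covering map $\HH\to S$ combine to give a holomorphic map $g:W\to S$ with one simple critical point, at the origin of the ray.

The gluing extends to the ideal boundaries and yields a compact bordered Riemann surface, with boundary charts given by the local lifts of $g$ to $\ov\HH$. Hence $g$ is a Blaschke map. Let $V\subset\ov S$ be a closed half-disk neighborhood of the closure of $R$, cut off by an arc $c$. The construction replaces $V$ by the union $V'$ of two closed disks along a boundary arc, which is again a half-disk cut off by $c$. Any homeomorphism $V'\to V$ that is the identity on $c$ extends by the identity to a homeomorphism $\varphi:W\to S$. Since $V'$ deformation retracts onto $c$, the maps $g$ and $\varphi$ are homotopic. We can attach planes along several rays with disjoint closures at once.

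\begin{remark}
Attach planes along $k<|\chi(S)|$ rays. By Lemma \ref{lem:count}, $g$ is the only holomorphic map homotopic to the homeomorphism $\varphi$, and it has $k$ critical points. These are the examples mentioned after Theorem \ref{thm:criterion}. For $k\ge1$ they satisfy (c) but not (b).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:nodescent}]
We attach two planes to a symmetric four-holed sphere in such a way that the new surface has a symmetry which the map does not respect.

For $\alpha,\gamma>0$ with $\alpha+\gamma<\pi/2$, let $S(\alpha,\gamma)$ be the unit sphere in $\RR^3$ with four closed caps removed: two of radius $\alpha$ centered at $\pm e_3$, and two of radius $\gamma$ centered at $\pm e_1$. It is invariant under
\[
r=\diag(-1,1,1),\qquad s=\diag(1,-1,-1),\qquad\sigma=\diag(-1,-1,1).
\]
The rotation $\sigma$ acts freely, and the quotient is a pair of pants. Fix one such surface $S$, with its Poincar\'e metric. The fixed set of $r$ consists of two complete geodesics, which $s$ exchanges. Let $R$ be a ray in one of them, with origin $y=(0,y_2,y_3)$ where $y_3\ne0$. Attach planes along $R$ and $sR$ to get a Blaschke map $g_1:W\to S$ with two critical points.

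The maps $r$ and $s$ have unique lifts to the attached planes that respect the lifted rays. So the group $\langle r,s\rangle$ acts on $W$, with $s$ conformal and $r$ anticonformal. Choose the half-disk $V$ around $R$ to be $r$-invariant, and use $sV$ around $sR$. On both $V$ and $V'$, the map $r$ is a reflection in an arc from $c$ to the ideal boundary. Hence we can take the homeomorphism $\varphi:W\to S$ homotopic to $g_1$ to be equivariant under $\langle r,s\rangle$.

We claim that $W$ is again one of the surfaces $S(\alpha',\gamma')$. By Koebe's theorem, $W$ is the complement of four round caps in the sphere, and its conformal and anticonformal automorphisms extend to the sphere. After a M\"obius transformation, the finite group $\langle r,s\rangle$ acts by orthogonal maps. Then $s$ is a half-turn. It preserves two of the caps, so these are centered at its poles. The involution $r$ reverses orientation, has fixed points, and exchanges these two caps, so it is the reflection in the plane orthogonal to the axis of $s$. The other two caps are preserved by $r$ and exchanged by $s$, so they are congruent and centered at antipodal points of that plane. After a rotation, $W=S(\alpha',\gamma')$ with the standard action of $r$ and $s$, and $\varphi$ sends each of the four ends to the end with the same center. In particular, $\sigma$ acts on $W$.

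Let $\varphi_0:W\to S$ be a homeomorphism, extending to the ideal boundaries, that preserves each octant and commutes with the three coordinate reflections. The homeomorphism $\varphi\circ\varphi_0^{-1}$ commutes with $r$ and preserves each end, so it preserves each of the halves $\{\pm x_1\ge0\}$ of $\ov S$. Each half is an annulus. One of its boundary circles is a component of $\partial S$, and the other consists of the two geodesics fixed by $r$ and two ideal arcs. As $\varphi\circ\varphi_0^{-1}$ preserves orientation and each ideal arc, it preserves each geodesic with its direction. After an isotopy it is the identity on these geodesics and arcs. A homeomorphism of an annulus that is the identity on one boundary circle is isotopic to the identity relative to that circle. Thus $\varphi$, and hence $g_1$, is homotopic to $\varphi_0$.

Since $\varphi_0$ commutes with $\sigma$, the Blaschke map $g_2=\sigma\circ g_1\circ\sigma$ is also homotopic to $\varphi_0$. The critical values of $g_1$ are $y$ and $sy$. The point $\sigma y=(0,-y_2,y_3)$ is a critical value of $g_2$ and differs from both. So $g_1\ne g_2$, and neither map commutes with $\sigma$.

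Let $h_0:X_0\to Y_0$ be the homeomorphism induced by $\varphi_0$ between the pairs of pants $X_0=W/\sigma$ and $Y_0=S/\sigma$. Let $e$ be the end of $X_0$ covered by the two ends of $W$ at $\pm e_1$. Put $d=2p+b-2$. Let $X\to X_0$ be the covering of degree $d$ whose monodromies around the other two ends are the cycles $(1\ 2\ \cdots\ d)$ and $(1\ 2\ \cdots\ 2p+1)$. Their product is the $d$-cycle
\[
(1\ \ 3\ \cdots\ 2p+1\ \ 2\ \ 4\ \cdots\ 2p\ \ 2p+2\ \ 2p+3\ \cdots\ d).
\]
So $X$ is connected, has exactly one end above $e$, and has $1+(d-2p)+1=b$ ends in all. As $\chi(X)=-d$, its genus is $p$. Let $Y\to Y_0$ be the corresponding covering and let $h:X\to Y$ be the lift of $h_0$.

Consider the double covers $X'=X\times_{X_0}W$ and $Y'=Y\times_{Y_0}S$, and the lift $h'=(h,\varphi_0)$. These covers are connected, since otherwise $X$ would cover $W$ and have at least two ends above $e$. Lifting the homotopies from $\varphi_0$ to $g_1$ and $g_2$, we get two distinct Blaschke maps $g_1',g_2':X'\to Y'$ homotopic to $h'$. Each has $2d=|\chi(X')|$ critical points. By Lemma \ref{lem:two}, they are the only holomorphic maps homotopic to $h'$.

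If $h$ were homotopic to a holomorphic map, then lifting the homotopy would give a holomorphic map homotopic to $h'$ that commutes with the deck involutions of $X'$ and $Y'$. This map would be $g_1'$ or $g_2'$. Projecting to $W$ and $S$, we would find that $g_1$ or $g_2$ commutes with $\sigma$, which is false.
\end{proof}

\end{document}
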